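\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{mtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[A halving argument for Markovian random products]
{Stability and synchronization of Markovian random products
by a halving argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'\i az and Matias proved that a Markovian random product satisfying their
splitting condition has an asymptotically stable Markov operator. We give a
short proof of this theorem in its full generality. It rests on the fact that,
of two disjoint subsets of a set, one carries at most half of its measure. The
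same argument gives their results on exponential synchronization, now for
every irreducible transition matrix.
\end{abstract}

\keywords{Asymptotic stability, Markov operator, Markovian random product,
splitting condition, synchronization}
\subjclass[2020]{37H12, 60J05}

\maketitle

\section{Introduction}

Since the work of Dubins and Freedman \cite{DF}, it has been known that random
compositions of maps can forget their initial condition even if no map is a
contraction. This note deals with compositions driven by a Markov chain. Let
$f_1,\dots,f_k$ be continuous self-maps of a nonempty compact metric space
$M$, and let $\omega=(\omega_n)_{n\ge0}$ be a stationary Markov chain on
$\{1,\dots,k\}$. The corresponding \emph{Markovian random product} is
\begin{equation}\label{e.product}
\varphi(n,\omega,x)=f^n_\omega(x)\eqdef
f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}(x),
\qquad f^0_\omega\eqdef\mathrm{id}.
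\end{equation}
The pairs $(\omega_{n-1},f^n_\omega(x))$ form a Markov chain. One asks whether
its law has a limit independent of the initial state (asymptotic stability),
and whether orbits driven by the same $\omega$ approach each other
(synchronization).

We recall the earlier work in order. For independent monotone maps of an
interval, stability was derived from a splitting condition in \cite{DF}.
Letac \cite{Letac} formulated the principle that, for independent maps,
stability follows when the compositions in reverse order converge to a
constant. Bhattacharya and Lee \cite{BL} extended \cite{DF} to non-decreasing
maps in higher dimension. Barnsley, Elton, and Hardin \cite{BEH} treated
Markovian products that contract on average. After considering the interval in
\cite{MD}, D\'\i az and Matias \cite{DM} proved stability for Markovian
products that split on a connected compact subset of $Y^m$, where $Y$ may be,
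for example, the real line or a tree. This is Theorem~\ref{t.stable} below.
They also obtained exponential synchronization in $\mathbb{R}^m$ when the
transition matrix has a positive row. See \cite{DM2} for related results on
skew products, including a version of Letac's principle.

Our purpose is to give a simpler proof of Theorem~\ref{t.stable}. From
\cite{DM} we keep the general plan: show that the images of $M$ under the
reverse compositions shrink to a point, and then argue in the spirit of
\cite{Letac,BEH}. We also keep the topological step, in which a connected set
is shown to be a point because it misses a countable dense set (compare
Kudryashov's work on bony attractors \cite{Kud}). The two long parts of the
proof are replaced.

\begin{itemize}
\item In \cite[Sections 3 and 4]{DM} the splitting words are first extended to
words with the same length and the same endpoints. An injective substitution
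on cylinders is then constructed, and Birkhoff's theorem is applied to a power
of the shift. Here we attach a size to each image of $M$. Whatever the past,
this size is halved in a bounded number of steps with probability bounded
below, so its mean decays exponentially (Proposition~\ref{p.decay}).
\item In \cite[Section 5]{DM} an initial measure is decomposed into sections,
whose masses are compared with the stationary vector in a double limit. Here
we write the iterates of the dual operator as a single integral,
see \eqref{e.formula}, and pass to the limit once.
\end{itemize}

The closest precedent for the first step is due to Matias and Silva
\cite[Theorem~3.1 and Lemma~3.2]{MS}, who consider independent monotone maps
of subsets of $\mathbb{R}^m$. By conditioning on the initial symbols, they
bound the probability that a given point lies in a projection of the image,
and they deduce that the mean measure of this projection decays exponentially.
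For Bernoulli shifts, Proposition~\ref{p.decay} is essentially their estimate,
and a geometric gain at regular intervals is already the mechanism of
\cite{DF}. Our argument works with the measure directly, with no pointwise
estimate, and needs neither independence nor splitting words of equal length.
Since it applies to any irreducible chain, it also removes the hypothesis of a
positive row from the synchronization theorems of \cite{DM}.

Section~\ref{s.main} contains the definitions and statements. The proof of
Theorem~\ref{t.stable} occupies Sections~\ref{s.split}, \ref{s.fibres},
and~\ref{s.stable}, and synchronization is deduced in Section~\ref{s.sync}.
No result of the papers cited above is used.

\section{Main results}\label{s.main}

\subsection{General setting}
Put $E\eqdef\{1,\dots,k\}$ and $\Sigma_k\eqdef E^{\mathbb{N}}$. A \emph{word}
is a finite, possibly empty, string of symbols of $E$, and $[w]$ is the
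cylinder of sequences that begin with the word $w$.

Let $P=(p_{ij})$ be a stochastic $k\times k$ matrix. We always assume that $P$
is \emph{irreducible}, that is, each entry is positive in some power $P^n$,
$n\ge 1$. If a single power has all its entries positive, $P$ is
\emph{primitive}. The matrix $P$ has a unique stationary probability vector
$(p_1,\dots,p_k)$, and every $p_i$ is positive. The law of $\omega$ in
\eqref{e.product} is the Markov measure $\PP$ given by
$\PP[w_0\dots w_n]=p_{w_0}p_{w_0w_1}\cdots p_{w_{n-1}w_n}$. A word $w$ is
\emph{admissible} if $\PP[w]>0$.

The stochastic matrix $Q=(p_jp_{ji}/p_i)_{i,j}$ has the same stationary
vector. As $(Q^n)_{ij}=p_j(P^n)_{ji}/p_i$, it is irreducible, and it is
primitive when $P$ is. Its Markov measure $\PP^-$, the \emph{inverse Markov
measure}, satisfies
\begin{equation}\label{e.reverse}
\PP^-[w_0\dots w_n]=\PP[w_n\dots w_0].
\end{equation}

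Let $\widehat M\eqdef E\times M$. For a bounded Borel function $g$ on
$\widehat M$ set
\[
Ug(i,x)\eqdef\sum_{j\in E}p_{ij}\,g(j,f_j(x)).
\]
The \emph{Markov operator} $T$ of $\varphi$ acts on Borel probability measures
on $\widehat M$ by $\int g\,dT\widehat\nu=\int Ug\,d\widehat\nu$. It is
\emph{asymptotically stable} if it fixes a probability measure $\widehat\mu$
such that $T^n\widehat\nu\to\widehat\mu$ in the weak-$*$ topology for every
probability measure $\widehat\nu$.

\subsection{Splitting and asymptotic stability}
From now on $M$ is a compact subset of $Y^m$, where $(Y,d_0)$ is a metric
space and $Y^m$ has the metric $\sum_s d_0(x_s,y_s)$. The coordinate
projections are denoted by $\pi_1,\dots,\pi_m$.

\begin{definition}[Splitting condition, \cite{DM}]\label{d.split}
The product $\varphi$ \emph{splits} if there are admissible words
$a_1\dots a_\ell$ and $b_1\dots b_r$, with $a_\ell=b_r$, for which the sets
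$M_1\eqdef f_{a_\ell}\circ\dots\circ f_{a_1}(M)$ and
$M_2\eqdef f_{b_r}\circ\dots\circ f_{b_1}(M)$ have the property
\[
\pi_s(f^n_\omega(M_1))\cap\pi_s(f^n_\omega(M_2))=\emptyset
\qquad(\omega\in\Sigma_k,\ n\ge0,\ 1\le s\le m).
\]
\end{definition}

The main theorem is \cite[Theorem 1]{DM}, with the same hypotheses.

\begin{mtheorem}[Asymptotic stability]\label{t.stable}
Assume that $Y$ is separable and that each connected subset of $Y$ with more
than one point has nonempty interior. If $M\subset Y^m$ is compact and
connected, $P$ is primitive, and $\varphi$ splits, then $T$ is asymptotically
stable.
\end{mtheorem}

\subsection{Synchronization}
The next two statements are \cite[Theorems 2 and 3]{DM} without the assumption
that some row of $P$ is positive. Concerning connectedness in
Theorem~\ref{t.sync}, see Remark~\ref{r.connected}.

\begin{mtheorem}[Contraction of measures]\label{t.measures}
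Let $Y$ be any metric space and $M\subset Y^m$ compact. If $P$ is irreducible
and $\varphi$ splits, then there is $q\in(0,1)$ with the following property.
For each finite Borel measure $\mu$ on $Y$ there is a $\PP$-integrable
function $C$ such that, for $\PP$-almost every $\omega$,
\[
\sum_{s=1}^m\mu\big(\pi_s(f^n_\omega(M))\big)\le C(\omega)\,q^n
\qquad(n\ge1).
\]
\end{mtheorem}

\begin{mtheorem}[Exponential synchronization]\label{t.sync}
Let $M\subset\mathbb{R}^m$ be compact and connected. If $P$ is irreducible and
$\varphi$ splits, then there are $q\in(0,1)$ and a $\PP$-integrable function
$C$ such that, for $\PP$-almost every $\omega$,
\[
\diam f^n_\omega(M)\le C(\omega)\,q^n\qquad(n\ge1).
\]
\end{mtheorem}

\section{A consequence of splitting: halving}\label{s.split}

Here $Y$ is any metric space, $P$ is irreducible, and $\varphi$ splits. For a
word $w=w_0\dots w_{n-1}$ write $F_w\eqdef f_{w_0}\circ\dots\circ f_{w_{n-1}}$,
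so that $F_{wv}=F_w\circ F_v$. For $\xi\in\Sigma_k$ write
$\xi|n\eqdef\xi_0\dots\xi_{n-1}$. Given a finite Borel measure $\mu$ on $Y$,
define the \emph{size} of $w$ by
\[
V(w)\eqdef\sum_{s=1}^m\mu\big(\pi_s(F_w(M))\big),
\qquad\text{and put}\qquad V_n(\xi)\eqdef V(\xi|n).
\]

\begin{proposition}\label{p.decay}
There is $\lambda\in(0,1)$, independent of $\mu$, such that
\[
\int V_n\,d\PP^-\le 2m\,\mu(Y)\,\lambda^n\qquad(n\ge1).
\]
\end{proposition}

\begin{proof}
Let $\alpha\eqdef a_\ell\dots a_1$ and $\beta\eqdef b_r\dots b_1$, so that
$F_\alpha(M)=M_1$ and $F_\beta(M)=M_2$. For all words $w$ and $v$,
\begin{equation}\label{e.size}
V(wv)\le V(w)\qquad\text{and}\qquad V(w\alpha)+V(w\beta)\le V(w).
\end{equation}
The first inequality holds because $F_{wv}(M)\subset F_w(M)$. The second holds
because, by splitting, $\pi_s(F_w(M_1))$ and $\pi_s(F_w(M_2))$ are disjoint
subsets of $\pi_s(F_w(M))$.

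The words $\alpha$ and $\beta$ begin with the same symbol, and their cylinders
have positive $\PP^-$-measure by \eqref{e.reverse}. Since $Q$ is irreducible,
for each $j\in E$ we can choose a word $u_j$ such that $\PP^-[ju_j\alpha]$ and
$\PP^-[ju_j\beta]$ are both positive. Let $\delta$ be the least of these $2k$
numbers, and let $N$ be the greatest length of the words $u_j\alpha$ and
$u_j\beta$.

Take a word $w$ of length $n\ge1$, with last symbol $j$. By \eqref{e.size},
\[
V(wu_j\alpha)+V(wu_j\beta)\le V(wu_j)\le V(w),
\]
so one of the words $v\in\{u_j\alpha,u_j\beta\}$ satisfies $V(wv)\le V(w)/2$.
Thus $V_{n+N}\le V(w)$ on $[w]$, and $V_{n+N}\le V(w)/2$ on the subcylinder
$[wv]$. Moreover,
\[
\PP^-[wv]=\PP^-[w]\,\PP^-[jv]/p_j\ge\delta\,\PP^-[w].
\]
Hence, with $\theta\eqdef1-\delta/2\in[\frac12,1)$,
\[
\int_{[w]}V_{n+N}\,d\PP^-\le\theta\,V(w)\,\PP^-[w].
\]
Summing over $w$ gives $\int V_{n+N}\,d\PP^-\le\theta\int V_n\,d\PP^-$. As
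$V\le m\,\mu(Y)$, we obtain
\[
\int V_n\,d\PP^-\le m\,\mu(Y)\,\theta^{\lfloor(n-1)/N\rfloor}
\le 2m\,\mu(Y)\,\theta^{n/N},
\]
and we take $\lambda\eqdef\theta^{1/N}$.
\end{proof}

\section{Halving in $m$-dimensional spaces}\label{s.fibres}

In this section and the next, the hypotheses of Theorem~\ref{t.stable} are in
force.

\begin{proposition}\label{p.coding}
There is a measurable map $\rho\colon\Sigma_k\to M$ such that, for
$\PP^-$-almost every $\xi$, one has $F_{\xi|n}(x)\to\rho(\xi)$ for all
$x\in M$.
\end{proposition}

\begin{proof}
Let $(y_t)_{t\ge1}$ be a dense sequence in $Y$ and let $\mu$ be the sum of
point masses $2^{-t}$ at the points $y_t$. Every nonempty open set has positive
$\mu$-measure. For this $\mu$, the functions $V_n$ decrease by \eqref{e.size}
and their integrals tend to $0$ by Proposition~\ref{p.decay}. Hence
$V_n(\xi)\to0$ for $\PP^-$-almost every $\xi$.

Fix such a $\xi$ and let $I_\xi\eqdef\bigcap_nF_{\xi|n}(M)$. The intersection
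of a decreasing sequence of nonempty compact connected metric spaces is
nonempty and connected \cite[Theorem 1.8]{Nadler}. Therefore each
$\pi_s(I_\xi)$ is nonempty and connected. Its measure is at most $V_n(\xi)$
for all $n$, so its interior is empty, and by the hypothesis on $Y$ it is a
point. Thus $I_\xi$ is a single point, which we call $\rho(\xi)$.

For any $x\in M$, all accumulation points of the sequence $F_{\xi|n}(x)$ lie
in $I_\xi$, so by compactness it converges to $\rho(\xi)$. On the Borel set
$\{V_n\to0\}$ the map $\rho$ is measurable, being a pointwise limit of locally
constant maps. Extend it by a constant.
\end{proof}

\section{Stability of the Markov operator}\label{s.stable}

\subsection{Mixing}
We use the following standard consequence of primitivity:
\begin{equation}\label{e.mixing}
\lim_{n\to\infty}\int_{\{\xi_n=i\}}G\,d\PP^-=p_i\int G\,d\PP^-
\qquad(i\in E,\ G\in L^1(\PP^-)).
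\end{equation}
Indeed, if $G$ is the indicator function of $[w_0\dots w_t]$ and $n>t$, the
integral on the left is $\PP^-[w_0\dots w_t]\,(Q^{n-t})_{w_ti}$, and
$(Q^n)_{ji}\to p_i$ for all $j$ because $Q$ is primitive
\cite[Theorem 1.8.3]{Norris}. The general case follows since such functions
span a dense subspace of $L^1(\PP^-)$.

\subsection{Proof of Theorem~\ref{t.stable}}
Let $\widehat\mu$ be the law of $(\xi_0,\rho(\xi))$ under $\PP^-$. Fix a
continuous function $g$ on $\widehat M$ and a point $(i,x)\in\widehat M$. For
$n\ge 1$, iterating the definition of $U$ gives
\[
p_i\,U^ng(i,x)=\sum_{j_1,\dots,j_n}\PP[i\,j_1\dots j_n]\;
g\big(j_n,f_{j_n}\circ\dots\circ f_{j_1}(x)\big).
\]
By \eqref{e.reverse}, this can be written as
\begin{equation}\label{e.formula}
p_i\,U^ng(i,x)=\int_{\{\xi_n=i\}}g\big(\xi_0,F_{\xi|n}(x)\big)\,d\PP^-(\xi).
\end{equation}
By Proposition~\ref{p.coding} and bounded convergence,
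$g(\xi_0,F_{\xi|n}(x))$ tends to $G(\xi)\eqdef g(\xi_0,\rho(\xi))$ in
$L^1(\PP^-)$. Replacing the integrand in \eqref{e.formula} by $G$ therefore
makes an error that tends to $0$, and \eqref{e.mixing} yields
\begin{equation}\label{e.limit}
\lim_{n\to\infty}U^ng(i,x)=\int G\,d\PP^-=\int g\,d\widehat\mu.
\end{equation}
Since $|U^ng|\le\max|g|$, we may integrate \eqref{e.limit} against any
probability measure $\widehat\nu$ on $\widehat M$, which gives
$T^n\widehat\nu\to\widehat\mu$. Finally, $Ug$ is also continuous, so
\eqref{e.limit} applied to $Ug$ and to $g$ gives
\[
\int Ug\,d\widehat\mu=\lim_{n\to\infty}U^{n+1}g(i,x)=\int g\,d\widehat\mu.
\]
Hence $T\widehat\mu=\widehat\mu$. \qed

\section{Synchronization}\label{s.sync}

\subsection{Proof of Theorem~\ref{t.measures}}
Take $\lambda$ from Proposition~\ref{p.decay} and fix $q\in(\lambda,1)$. Put
\[
W_n(\omega)\eqdef\sum_{s=1}^m\mu\big(\pi_s(f^n_\omega(M))\big)
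=V(\omega_{n-1}\dots\omega_0).
\]
By \eqref{e.reverse} and Proposition~\ref{p.decay},
$\int W_n\,d\PP=\int V_n\,d\PP^-\le2m\,\mu(Y)\lambda^n$. Thus
$C\eqdef\sum_{n\ge1}q^{-n}W_n$ is integrable, and $W_n\le Cq^n$ for all
$n\ge1$. \qed

\subsection{Proof of Theorem~\ref{t.sync}}
Apply Theorem~\ref{t.measures} with $\mu$ the restriction of Lebesgue measure
to a bounded interval containing every $\pi_s(M)$. As $M$ is connected, each
$\pi_s(f^n_\omega(M))$ is an interval, whose diameter equals its measure.
Hence $\diam f^n_\omega(M)\le W_n(\omega)\le C(\omega)q^n$. \qed

\begin{remark}\label{r.connected}
For synchronization, the connectedness of $M$ is assumed in the introduction
of the arXiv version of \cite{DM}, but is not repeated in the statement of
Theorem~3 there. It cannot be omitted. Let $M=[0,1]\cup[2,3]$, let $k=2$ with
all $p_{ij}=1/2$, and set
\[
f_1(t+x)=t+\frac x3,\qquad f_2(t+x)=t+\frac{x+2}{3}
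\qquad(t\in\{0,2\},\ x\in[0,1]).
\]
These maps are injective and have disjoint images, so the words $11$ and $21$
satisfy Definition~\ref{d.split}. However, $f^n_\omega(2)-f^n_\omega(0)=2$ for
all $n$ and $\omega$.
\end{remark}

\end{document}
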